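\documentclass[prx,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sw}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Hs}{H_\text{sym}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Robust Hamiltonian Engineering of Multilevel Spin Ensembles at Optimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how short a global pulse sequence can be if it must cancel disorder and symmetrize \textit{every} secular two-body interaction in an ensemble of $d$-level spins. The general-purpose solution, averaging over a unitary 2-design, needs at least $d^4-2d^2+2$ steps, and about $d^5$ in its standard robust form. We show that for every prime power $d$ the minimal number of free evolution intervals is $[1+O(1/d)]\,d^3$. This number is attained by sequences that tolerate any pulse width and, to leading order, independent amplitude and phase errors on every transition of every spin, provided that all transitions can be driven. Their duration is within a constant factor of the minimum over all bounded control waveforms. We further show that (i) exactly $d^3-d$ intervals are needed when disorder is echoed as often as possible, (ii) cancelling the first-order Magnus term asymptotically doubles the length, and (iii) no sequence also cancels the second-order term. For qubits, we obtain a robust six-pulse sequence that cancels the first-order term and is the shortest possible at small duty cycle.
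\end{abstract}
\maketitle

\section{Introduction and Motivation}
Periodic global pulses can replace the native Hamiltonian of a spin ensemble by a more useful time average~\cite{haeberlen,waugh}. The replacement is accurate only if the cycle is short compared with the internal dynamics. Sequence length is therefore the basic cost of the method.

For spin-1/2 ensembles, Choi \textit{et al.}~\cite{choi} reduced robust design to four algebraic rules on the trajectory of $S^z$. The rules apply to any secular two-body Hamiltonian, and they led to a robust sequence with 6 free evolution intervals and 12 $\pi/2$ pulses. Later work added higher-order conditions~\cite{tyler,chen} and found shorter qubit sequences with tetrahedral symmetry~\cite{read25}. Zhou \textit{et al.}~\cite{zhou} extended the representation to $d$-level spins and decoupled spin-1 dipolar interactions robustly, building on Ref.~\cite{cyl}. Read \textit{et al.}~\cite{read26} derived qutrit sequences from finite subgroups of SU(3), and Gong \textit{et al.}~\cite{gong} gave general prescriptions against qudit pulse errors, in which part of the pulse-width error is removed by numerical retuning.

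To our knowledge, however, it is not known how long a sequence must be to keep the full generality of Ref.~\cite{choi} for $d$ levels. The standard guarantee comes from averaging over a unitary 2-design, which has at least $d^4-2d^2+2$ elements~\cite{gae}. The standard way to accommodate finite pulses is an Eulerian cycle through a finite group~\cite{viola}. For the Clifford group over the field $\mathbb F_d$, such a cycle visits $d^5-d^3$ elements.

In this work, we show that the true cost is of order $d^3$, including robustness. Our lower bounds hold for every $d\geq2$ and our constructions for every prime power $d$ (Tab.~\ref{tab}). The results fall into four groups.
\begin{enumerate}
\item \textbf{Optimal length}: With instantaneous pulses, at least $d^3-d^2-d+2$ intervals are necessary [Sec.~\ref{sec:limits}] and $d^3-d$ are sufficient [Sec.~\ref{sec:frames}]. The latter number is exactly optimal under the fastest possible disorder echo [Sec.~\ref{sec:echo}].
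\item \textbf{Robustness}: Finite pulse widths and control errors are compensated with no additional intervals and four rectangular pulses per interval. The duration is optimal up to a constant factor, even among continuous waveforms [Sec.~\ref{sec:robust}].
\item \textbf{Higher orders}: The cost of cancelling the first-order term is $[2+O(1/d)]\,d^3$, and the second-order term cannot be cancelled as well [Sec.~\ref{sec:high}].
\item \textbf{Qubits}: At small duty cycle, six resonant pulses meet all four requirements of Ref.~\cite{choi} and also cancel the first-order term. Five cannot do so [Sec.~\ref{sec:six}].
\end{enumerate}

Sections~\ref{sec:formalism}--\ref{sec:high} develop the theory, and Secs.~\ref{sec:dd} and~\ref{sec:sim} apply it to decoupling and to simulation. Section~\ref{sec:end} discusses its limitations. The longer proofs are given in the appendices.

\begin{table*}
\begin{ruledtabular}
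\begin{tabular}{llll}
Requirement, for all secular $H_s$ & Cost & Necessary (all $d$) & Sufficient (prime powers $d$)\\ \hline
$\bar H^{(0)}=\Hs$ & intervals & $m+1$ & $d^3-d$\\
$\bar H^{(0)}=\Hs$, disorder echoed every $d$ intervals & intervals & $d^3-d$ & $d^3-d$\\
$\bar H^{(0)}=\Hs$, $\|H_c(t)\|\leq\Lambda$ & $\Lambda T$ & $\pi m\sqrt{(d-1)/(6d)}$ & $4\pi(d^3-d)$\\
$\bar H^{(0)}=\Hs$, $\bar H^{(1)}=0$ & intervals & $2m+1$ & $2(d^3-d)-1$\\
$\bar H^{(0)}=\Hs$, $\bar H^{(1)}=\bar H^{(2)}=0$ & & impossible &
\end{tabular}
\end{ruledtabular}
\caption{Summary of the bounds, with $m=(d-1)(d^2-1)$. Lower bounds on the number of intervals refer to instantaneous pulses; see Eq.~(\ref{eq:lower}) for finite duty cycle. The constructions work for any pulse width and cancel the control errors of Eq.~(\ref{eq:error}) at zeroth Magnus order. For $d=2,3,5,7$, the quantity $d^3-d$ in the first, third and fourth rows can be replaced by $d^2(d-1)$.}
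\label{tab}
\end{table*}

\section{General Formalism and Frame Representation}
\label{sec:formalism}

\subsection{Frame Representation}
Consider $N$ spins with levels $|a\rangle$, $a=1,\dots,d$, and let $\Pi_a=|a\rangle\langle a|$. When all transitions are spectrally resolved, the secular approximation conserves the total population of each level. A two-body term can then take $|ab\rangle$ only to $|ab\rangle$ or $|ba\rangle$, so the general Hamiltonian is
\begin{align}
H_s=\sum_{i,a}h_i^a\Pi_a^{(i)}+\sum_{i<j}\sum_{a,b}\big(J_{ij}^{ab}+K_{ij}^{ab}\,\Sw_{ij}\big)\Pi_a^{(i)}\Pi_b^{(j)}.
\label{eq:H}
\end{align}
Here $\Sw_{ij}$ swaps two spins, $h$ and $J$ are real, and $K_{ij}^{ba}=(K_{ij}^{ab})^*$. For $d=2$ this is the Hamiltonian of Ref.~\cite{choi}, with disorder, Ising coupling, and symmetric and anti-symmetric exchange.

The same control Hamiltonian $H_c(t)$ acts on every spin and generates a propagator $U(t)$ with $U(0)=\Id$. We allow any Hermitian $H_c$. Its off-diagonal elements are drive tones. Its diagonal part is equivalent to a modulation of their phases, because global diagonal unitaries commute with $H_s$.

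The toggling-frame Hamiltonian $\tilde H(t)$ follows from Eq.~(\ref{eq:H}) by replacing $\Pi_a$ with
\begin{align}
P_a(t)=U^\dagger(t)\,\Pi_a\,U(t).
\end{align}
We call the ordered list $P=(P_1,\dots,P_d)$ a \textit{frame}. It consists of the eigenprojectors of the transformed $S^z$, so this is the representation of Refs.~\cite{choi,zhou}. A sequence of duration $T$ returns to its initial frame $\Pi$. We write $n$ for its number of free evolution intervals in $[0,T]$, $\tau_k$ for their durations, and $\eta=1-\sum_k\tau_k/T$ for its duty cycle.

Let $\lambda_\mu$ ($\mu=1,\dots,d^2-1$) be a basis of the traceless Hermitian matrices, and $z_\alpha$ ($\alpha=1,\dots,d-1$) a basis of the diagonal ones, both orthonormal under the trace inner product. With $\tilde z_\alpha=U^\dagger z_\alpha U$, define
\begin{align}
F_{\alpha\mu}(t)=\Tr[\lambda_\mu\tilde z_\alpha(t)],\qquad \sum_{\alpha,\mu}F_{\alpha\mu}^2=d-1.
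\label{eq:F}
\end{align}
The number of these functions is
\begin{align}
m=(d-1)(d^2-1).
\end{align}
For $d=2$ they form the unit vector $\vec F$ of Ref.~\cite{choi}.

\subsection{Decoupling Conditions}
Let $\av{\cdot}$ denote the average over one cycle. The first two Magnus terms are $\bar H^{(0)}=\av{\tilde H}$ and
\begin{align}
\bar H^{(1)}=-\frac{i}{2T}\int_0^T\!dt_1\int_0^{t_1}\!dt_2\,[\tilde H(t_1),\tilde H(t_2)].
\label{eq:H1}
\end{align}
Global control cannot alter $\Hs$, the Haar average of $H_s$ over global unitaries. The goal of decoupling is thus $\bar H^{(0)}=\Hs$. The Haar average of $\Pi_a\otimes\Pi_b$ is a combination of $\Id$ and $\Sw$, and taking traces against these two operators gives
\begin{align}
M_{ab}=\frac{\Id}{d^2}+\frac{\delta_{ab}-1/d}{d^2-1}\Big(\Sw-\frac{\Id}{d}\Big).
\label{eq:Haar}
\end{align}
Hence $\Hs$ is an SU($d$) Heisenberg Hamiltonian, $\sum_{i<j}\bar J_{ij}\Sw_{ij}$ plus a constant. All polarized states $|\psi\rangle^{\otimes N}$ are degenerate eigenstates of it.

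We call a sequence \textit{universal} if $\bar H^{(0)}=\Hs$ for every $H_s$ of the form~(\ref{eq:H}). This holds if and only if $\av{P_a\otimes P_b}=M_{ab}$ for all $a,b$. Necessity follows from the $J$ terms. Sufficiency follows because the $K$ terms differ from them by the invariant factor $\Sw$, and the $h$ terms are obtained by summing over $b$. Since $\sum_\mu\lambda_\mu\otimes\lambda_\mu=\Sw-\Id/d$, an equivalent form is
\begin{align}
\av{F_{\alpha\mu}}=0,\qquad
\av{F_{\alpha\mu}F_{\beta\nu}}=\frac{\delta_{\alpha\beta}\delta_{\mu\nu}}{d^2-1}.
\label{eq:rules}
\end{align}
The averages include the time spent during pulses. For qubits and $\pi/2$ pulses, Eq.~(\ref{eq:rules}) reduces to conditions 1--3 of Ref.~\cite{choi}.

\subsection{Limits on Sequence Length}
\label{sec:limits}
Equation~(\ref{eq:rules}) says that the constant $1$ and the $m$ functions $\sqrt{d^2-1}\,F_{\alpha\mu}$ are orthonormal in time. A universal sequence must have room for all of them. This type of counting is familiar from spherical designs~\cite{dgs} and from rank bounds on Hamiltonian simulation~\cite{wocjan}.

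On a free evolution interval these $m+1$ functions are constant, and by Eq.~(\ref{eq:F}) their squares sum to $m+1$. Bessel's inequality for the indicator function of the interval gives $(m+1)(\tau_k/T)^2\leq\tau_k/T$. Therefore
\begin{align}
\frac{\tau_k}{T}\leq\frac1{m+1},\qquad n\geq(1-\eta)(m+1).
\label{eq:lower}
\end{align}
For instantaneous pulses, this is $n\geq d^3-d^2-d+2$.

The bound increases if disorder must be cancelled more often than once per cycle. Take instantaneous pulses, and suppose that the sequence splits into $B$ \textit{echo blocks} of at most $L$ intervals, on each of which every $F_{\alpha\mu}$ averages to zero. The $B$ block indicators and the $m$ functions $F_{\alpha\mu}$ are then mutually orthogonal in the $n$-dimensional space of step functions. Thus $n\geq m+B\geq m+n/L$, or
\begin{align}
n\geq\frac{L}{L-1}\,m.
\label{eq:tradeoff}
\end{align}

A continuous waveform need not contain any free intervals, and its cost is instead its duration. In Appx.~\ref{app:time} we show that every universal sequence with operator norm $\|H_c(t)\|\leq\Lambda$ obeys
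\begin{align}
\Lambda T\geq\pi m\sqrt{\frac{d-1}{6d}}.
\label{eq:time}
\end{align}

\section{Robust Pulse Sequence Design}
\label{sec:robust}

\subsection{Frame Sets for Ideal Pulses}
\label{sec:frames}
Let $G$ be a finite group of unitaries, modulo phases, that forms a unitary 2-design. The orbit $\mathcal O=\{g\Pi g^\dagger:g\in G\}$ of the initial frame satisfies
\begin{align}
\frac1{n_0}\sum_{P\in\mathcal O}P_a\otimes P_b=M_{ab},\qquad n_0=|\mathcal O|.
\label{eq:design}
\end{align}
Spending equal time in these frames gives a universal sequence. Diagonal elements of $G$ fix $\Pi$, so $n_0$ can be much smaller than $|G|$. This step uses known ideas. Read \textit{et al.}~\cite{read25,read26} shorten sequences by factoring out symmetries of the Hamiltonian, and related designs of flags and subspaces appear in Refs.~\cite{meyer,bodmann}.

We use two families of Clifford groups~\cite{chau,gae}, described in Appx.~\ref{app:groups}:
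\begin{align}
\text{A:}\quad n_0&=d^3-d, && d\text{ a prime power},\label{eq:A}\\
\text{B:}\quad n_0&=d^2(d-1), && d=2,3,5,7.\label{eq:B}
\end{align}
Family A is within a factor $d/(d-1)$ of the lower bound $m+1$. Family B has $4$, $18$, $100$ and $294$ frames, compared with lower bounds of $4$, $17$, $97$ and $289$. In both families, $G$ is generated by two elements $g_1,g_2$.

\subsection{Compensation of Finite Pulse Duration}
\label{sec:finite}
It is not evident that this saving survives finite pulses. Eulerian decoupling~\cite{viola} applies a fixed laboratory pulse once at every group element. The Hamiltonian accumulated during such a pulse is not secular, so the diagonal elements of $G$ are in general no longer redundant.

We avoid this problem by fixing the rotation in the \textit{toggling} frame and letting the laboratory pulse vary. Write $g_r=e^{iA_r}$, with $A_r$ Hermitian and $\|A_r\|\leq\pi$. If the current propagator is $U_0$, a pulse of type $r$ applies the constant Hamiltonian
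\begin{align}
H_c=U_0A_rU_0^\dagger/t_p
\label{eq:pulse}
\end{align}
for a time $t_p$. After a fraction $s$ of the pulse, the propagator is $U_0e^{-isA_r}$. The frame has therefore moved from $P$ to
\begin{align}
P(s)=e^{isA_r}Pe^{-isA_r}.
\end{align}
Suppose that a pulse of type $r$ is applied once from each frame of $\mathcal O$. At any fixed $s$, these $n_0$ pulses occupy a rigidly rotated copy of $\mathcal O$. Because $M_{ab}$ commutes with $V\otimes V$ for every unitary $V$, Eq.~(\ref{eq:design}) implies
\begin{align}
\frac1{n_0}\sum_{P\in\mathcal O}P_a(s)\otimes P_b(s)=M_{ab}\quad\text{for all }s.
\label{eq:rigid}
\end{align}
The pulses of each type thus average $H_s$ to $\Hs$ on their own.

To arrange the pulses in time, draw a directed edge from $P$ to $g_rPg_r^\dagger$ for each $P\in\mathcal O$ and $r=1,2$, allowing loops. Each $g_r$ permutes $\mathcal O$, so every vertex has two incoming and two outgoing edges. The graph is connected because $g_1$ and $g_2$ generate $G$. It therefore has a circuit starting at $\Pi$ that uses every edge exactly once. The sequence is built in three steps.
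\begin{enumerate}
\item Follow the circuit using the pulses of Eq.~(\ref{eq:pulse}).
\item Retrace it, applying the same pulses in reverse order with opposite sign. This restores $U(T)=\Id$.
\item At one visit to each frame of $\mathcal O$, insert a free evolution interval of duration $\tau$.
\end{enumerate}
The result has $n_0$ intervals and $4n_0$ pulses. By Eqs.~(\ref{eq:design}) and~(\ref{eq:rigid}), it is universal for every $t_p>0$ and $\tau\geq0$, without retuning.

Choosing $\tau=0$ and $t_p=\pi/\Lambda$ gives $\|H_c\|\leq\Lambda$ and $\Lambda T=4\pi n_0$. For family A this exceeds Eq.~(\ref{eq:time}) by the bounded factor $4\sqrt6\,[d/(d-1)]^{3/2}$. The minimal duration is hence $\Theta(d^3/\Lambda)$ for prime powers $d$.

\subsection{Analysis of Amplitude and Phase Errors}
\label{sec:errors}
We allow every tone to have a different complex gain at every spin:
\begin{align}
\delta H_i=\sum_{a\neq b}\epsilon_i^{ab}(s)\,\Pi_aH_c\Pi_b,\qquad\epsilon_i^{ba}=(\epsilon_i^{ab})^*.
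\label{eq:error}
\end{align}
The functions $\epsilon_i^{ab}(s)$ are unknown but are the same for all pulses. Real constants describe rotation angle errors, and a dependence on $s$ describes transients.

During a pulse of type $r$, the toggling-frame error is $\pm\sum_{a\neq b}\epsilon_i^{ab}(s)P_aA_rP_b/t_p$. The lower sign applies on the return path, where the frames at fixed $s$ again form a rotated copy of $\mathcal O$. The linear map $X\otimes Y\mapsto XA_rY$ sends $\Id$ to $A_r$ and $\Sw$ to $(\Tr A_r)\Id$. Applying it to Eq.~(\ref{eq:rigid}) gives, for $a\neq b$,
\begin{align}
\frac1{n_0}\sum_{P\in\mathcal O}P_a(s)A_rP_b(s)=\frac{A_r-(\Tr A_r)\Id/d}{d^2-1}.
\end{align}
The right-hand side does not depend on $s$. The forward and return paths therefore cancel at each $s$, and the error makes no contribution to $\bar H^{(0)}$.

For constant $\epsilon$, retracing cancels the error along any path, which is the known reflection technique (see, e.g., Ref.~\cite{gong}). Equation~(\ref{eq:rigid}) extends the cancellation to transients.

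\section{Extensions to Higher-Order Average Hamiltonians}
\label{sec:high}
We now set $\epsilon=0$ and ask what it costs to cancel further Magnus terms for all $H_s$.

\textit{First order}: Odd-order terms vanish when $\tilde H(T-t)=\tilde H(t)$~\cite{mansfield}. Our pulses already have this symmetry. We place one interval per frame on the forward path, with the interval for $\Pi$ at its end, and mirror them on the return path. The two central intervals merge. This gives $\bar H^{(0)}=\Hs$ and $\bar H^{(1)}=0$ for any pulse width, using $2n_0-1$ intervals and the same $4n_0$ pulses.

No other ordering or choice of frames can avoid this doubling. Let $X_{\alpha\mu}(t)=\int_0^tF_{\alpha\mu}\,dt'$. In Appx.~\ref{app:high} we show that a universal sequence with $\bar H^{(1)}=0$ must satisfy
\begin{align}
\av{X_{\alpha\mu}}=0,\qquad\av{X_{\alpha\mu}F_{\beta\nu}}=0.
\label{eq:first}
\end{align}
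These conditions require $m$ further independent functions. For instantaneous pulses they imply
\begin{align}
n\geq2m+1.
\label{eq:lower1}
\end{align}

\textit{Second order}: No control of any length achieves $\bar H^{(0)}=\Hs$ and $\bar H^{(1)}=\bar H^{(2)}=0$ for all $H_s$ (Appx.~\ref{app:high}). Between echoes, disorder rotates two spins relative to each other. This always weakens their Heisenberg coupling, whatever the direction of the rotation, so the effect cannot average out. The argument is a relative of the positivity barrier for product formulas~\cite{suzuki}. It does not exclude sequences whose remaining corrections are SU($d$) invariant.

\section{Application: Dynamical Decoupling}
\label{sec:dd}

\subsection{Disorder-Dominated Systems}
\label{sec:echo}
When disorder is the largest energy scale, it should be echoed on the shortest available timescale~\cite{choi}. An echo block averages the rank-one projector $P_1$ to $\Id/d$, so it contains at least $d$ intervals. Setting $L=d$ in Eq.~(\ref{eq:tradeoff}) gives $n\geq d^3-d$. Family A splits into echo blocks of exactly $d$ frames (Appx.~\ref{app:groups}), and is therefore \textit{exactly} optimal under the fastest echo. At $d=2$ it reduces to the six frames $\pm\hat x,\pm\hat y,\pm\hat z$ of Ref.~\cite{choi}. In the same way, family B saturates Eq.~(\ref{eq:tradeoff}) for $L=d^2$.

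This ordering is compatible with finite pulses. For $d=p^e$, the blocks are the orbits of the Weyl subgroup of $G$, which has $2e$ generators. The edges of these generators form a connected, balanced graph on each block. When the circuit of Sec.~\ref{sec:finite} first enters a block, we insert an Eulerian circuit of this graph and place the free intervals of the block along it. Each generator is still applied once from every frame, so Secs.~\ref{sec:finite} and~\ref{sec:errors} apply unchanged. The number of pulses becomes $4(1+e)n_0$.

\subsection{Shortest Robust Sequence for Qubits}
\label{sec:six}
For $d=2$, Eq.~(\ref{eq:lower1}) requires seven intervals and hence six pulses. With instantaneous pulses this is attained by visiting the vertices of a regular tetrahedron in the order
\begin{align}
1\to2\to3\to4\to3\to2\to1,
\label{eq:path}
\end{align}
with equal total time at each vertex.

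Finite pulses need not lengthen this sequence. We show in Appx.~\ref{app:six} that there is an $\eta_0>0$ such that, for every duty cycle $\eta<\eta_0$, a deformation of the tetrahedron and of the delays restores Eq.~(\ref{eq:rules}) exactly. The resulting six resonant rectangular pulses give $\bar H^{(0)}=\Hs$ and $\bar H^{(1)}=0$, and they cancel static rotation angle errors at leading order. No sequence of five pulses achieves this for $\eta<\eta_0$.

For comparison, the shortest robust sequence of Ref.~\cite{choi} has 12 pulses and treats only the zeroth order. The tetrahedral sequence of Ref.~\cite{read25} that also cancels the next order has 16. Unlike those sequences, ours has pulse angles that depend on the duty cycle.

\section{Application: Quantum Simulation}
\label{sec:sim}
The pulses of Sec.~\ref{sec:finite} contribute only $\Hs$, so the delays can be chosen freely without losing robustness. If $\tilde H_k$ is the toggling-frame Hamiltonian in interval $k$, then
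\begin{align}
\bar H^{(0)}=\Hs+\sum_k\frac{\tau_k}{T}\big(\tilde H_k-\Hs\big).
\label{eq:sim}
\end{align}
Frames outside $\mathcal O$ are also available. To reach a frame $e^{iA}\Pi e^{-iA}$, we attach to every vertex of $\mathcal O$ an excursion consisting of a pulse generated by $A$ and its reverse. This adds $2n_0$ pulses, to which Eq.~(\ref{eq:rigid}) and the error cancellation again apply. Thus any average Hamiltonian $H_\text{ideal}$ produced by instantaneous pulses with $\ell$ frames has a robust version with at most $(4+2\ell)n_0$ pulses, for which
\begin{align}
\bar H^{(0)}=(1-\eta)H_\text{ideal}+\eta\Hs.
\end{align}
Only the overall strength of the anisotropic part changes.

As an example, consider universal time reversal, defined by $\bar H^{(0)}-\Hs=-\gamma(H_s-\Hs)$ for all $H_s$. Omitting the interval at $\Pi$ from the sequence of Sec.~\ref{sec:finite} achieves this with $\gamma=(1-\eta)/(n_0-1)$. Conversely, appending a free interval of duration $\gamma T$ to any such sequence makes it universal. Equation~(\ref{eq:lower}) then gives $\gamma/(1+\gamma)\leq1/(m+1)$, that is, $\gamma\leq1/m$. Family A therefore reaches at least a fraction $(1-\eta)(1-1/d)$ of the optimal reversal rate.

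\section{Discussion and Conclusion}
\label{sec:end}
We have shown that robust symmetrization of all secular two-body Hamiltonians costs order $d^3$, both in intervals and in time. For prime powers $d$, the number of intervals is determined up to a factor $1+O(1/d)$ at each Magnus order where cancellation is possible. The finite-pulse construction rests on one observation: a set of frames that symmetrizes the Hamiltonian still does so after a rigid rotation.

Three limitations remain. First, the finite-pulse sequences for $d>2$ drive all transitions. The lower bounds and the instantaneous-pulse constructions remain valid under any selection rules that permit full single-spin control, but we do not know the optimal duration in that setting. Second, our constructions require a prime power. For other $d$ one can apply them to the next prime power $q=[1+o(1)]\,d$, provided that $q-d$ further resolved levels can be driven. Without such levels the optimum is open. Third, the lower bounds concern the whole class~(\ref{eq:H}), including couplings that are not symmetric under exchange of the two spins. Narrower classes, such as spin-1 dipolar interactions~\cite{cyl,zhou}, can admit shorter sequences. It would be interesting to find the optimal scaling for these classes and for three-body qudit interactions.

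\appendix

\section{Minimal Duration for Bounded Control}
\label{app:time}
We prove Eq.~(\ref{eq:time}) by a one-dimensional version of the mode-filling argument of Li and Yau~\cite{liyau}. Related bounds on the length of spherical design curves appear in Ref.~\cite{king}.

The $m$ functions $f_j=\sqrt{d^2-1}\,F_{\alpha\mu}$ are periodic, Lipschitz, orthonormal and of zero mean. Let $e_1,e_2,\dots$ be the nonconstant real Fourier modes, normalized and ordered by frequency. The mode $e_l$ has frequency $\omega_l=2\pi\lceil l/2\rceil/T\geq\pi l/T$. Put $w_l=\sum_j\av{f_je_l}^2$. Bessel's inequality gives $w_l\leq1$, and Parseval's identity gives $\sum_lw_l=m$. Under these constraints, $\sum_lw_l\omega_l^2$ is smallest when the lowest $m$ modes are filled. Hence
\begin{align}
\sum_j\av{\dot f_j^2}=\sum_lw_l\omega_l^2\geq\sum_{l=1}^m\frac{\pi^2l^2}{T^2}\geq\frac{\pi^2m^3}{3T^2}.
\end{align}
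On the other hand, $d\tilde z_\alpha/dt=iU^\dagger[H_c,z_\alpha]U$, and $\sum_\alpha[(z_\alpha)_{aa}-(z_\alpha)_{bb}]^2=2$ for $a\neq b$. Therefore
\begin{align}
\sum_{\alpha,\mu}\dot F_{\alpha\mu}^2=2\sum_{a\neq b}|(H_c)_{ab}|^2\leq2d\Lambda^2.
\end{align}
Together these give $2d(d^2-1)\Lambda^2\geq\pi^2m^3/(3T^2)$. Since $m/(d^2-1)=d-1$, this is Eq.~(\ref{eq:time}).

\section{Details of the Frame Sets}
\label{app:groups}
Let $d=p^e$ and label the levels by $y\in\mathbb F_d$. For $v=(x,u)\in\mathbb F_d^2$, the Weyl operator is
\begin{align}
D_v|y\rangle=e^{2\pi i\,\mathrm{tr}(uy)/p}\,|y+x\rangle,
\end{align}
where $\mathrm{tr}$ is the field trace. These operators form an orthogonal operator basis. Modulo phases, they form a group $W\cong\mathbb F_d^2$.

We use the following standard fact~\cite{chau,gae}. For each $C\in\mathrm{SL}_2(\mathbb F_d)$ there is a unitary $g$, called a lift of $C$, with $gD_vg^\dagger\propto D_{Cv}$ for all $v$. It is unique up to a phase and a Weyl operator. For a subgroup $\Gamma\subseteq\mathrm{SL}_2(\mathbb F_d)$, the lifts modulo phases form a group $G$ of order $d^2|\Gamma|$, in which $W$ is normal.

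If $\Gamma$ is transitive on nonzero vectors, then $G$ is a unitary 2-design~\cite{gae}. Indeed, the operators commuting with all $D_w\otimes D_w$ are spanned by the $D_v\otimes D_v^\dagger$, and conjugation by $g\otimes g$ permutes these by $v\mapsto Cv$. The invariant operators thus form a two-dimensional space, which must be spanned by $\Id$ and $\Sw$. The average over $G$ and the Haar average are both the orthogonal projection onto this space.

Family A uses $\Gamma=\mathrm{SL}_2(\mathbb F_d)$, which is transitive and has order $d(d^2-1)$. Family B uses the known subgroups of order $d^2-1$~\cite{chau}. For $d=2,3,5,7$ these are, respectively, $\mathbb Z_3$ and the quaternion, binary tetrahedral and binary octahedral groups. A nonidentity element of $\mathrm{SL}_2(\mathbb F_p)$ that fixes a nonzero vector has order $p$, which does not divide $p^2-1$. These subgroups therefore act freely, and hence transitively, on the $d^2-1$ nonzero vectors.

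\subsection{Number of Frames and Echo Blocks}
\textbf{Lemma:} The orbits have the sizes given in Eqs.~(\ref{eq:A}) and~(\ref{eq:B}), after a suitable choice of basis in family B. They split into echo blocks of $d$ frames in family A, and of at most $d^2$ frames in family B.

\textbf{Proof:} Averaging over $W$ annihilates every traceless operator. Each $W$-orbit in $\mathcal O$ is therefore an echo block with at most $d^2$ frames. Since $W$ is normal, all these blocks have the same size. We also have $n_0=|G|/|G_0|$, where $G_0$ is the subgroup of diagonal elements.

In family A, the block containing $\Pi$ consists of its $d$ translates. Each of the $d$ shears $(x,u)\mapsto(x,u+cx)$ fixes all vectors $(0,u)$. A lift of a shear therefore multiplies $D_{(0,u)}$ by an additive character of $u$ under conjugation. Composing the lift with a suitable $D_{(x,0)}$ removes this character. The new lift commutes with all $D_{(0,u)}$, which span the diagonal matrices, so it is diagonal. Its products with the $d$ operators $D_{(0,u)}$ are diagonal too. Thus $|G_0|\geq d^2$ and $n_0\leq d^3-d$. Equation~(\ref{eq:tradeoff}) with $L=d$ gives equality.

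In family B, the four groups contain elements of order $3,4,6,8$, respectively, which is $d+1$ in each case. Conjugate $G$ by a unitary that diagonalizes a lift of such an element. Then $|G_0|\geq d+1$ and $n_0\leq d^2(d-1)$. Equation~(\ref{eq:tradeoff}) with $L=d^2$ gives equality. $\blacksquare$

\subsection{Choice of Generators}
\textbf{Lemma:} In both families, $G$ is generated by two elements.

\textbf{Proof:} Suppose that $C_1,C_2$ generate $\Gamma$, and let $G'$ be the group generated by lifts $g_1,g_2$. The subgroup $G'\cap W$ is invariant under $\Gamma$. By transitivity it is either trivial or all of $W$, and in the latter case $G'=G$. It thus suffices to make $G'\cap W$ nontrivial. We will use the theorem that every nonidentity element of a finite simple group belongs to a generating pair~\cite{gk}.

If $\Gamma=\mathbb Z_3$, take a lift of its generator and any nontrivial Weyl operator.

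In the other cases with even $d$, $\Gamma$ is $S_3$ or a nonabelian simple group, and we can choose $C_1$ to be an involution. Then $g_1^2\in W$ and $(D_vg_1)^2\propto D_{v+C_1v}\,g_1^2$. Since $v+C_1v\neq0$ for some $v$, one of the lifts of $C_1$ squares to a nontrivial element of $W$.

For odd $d$, the only involution in $\mathrm{SL}_2(\mathbb F_d)$ is $-1$. The quotient $\Gamma/\{\pm1\}$ is $\mathbb Z_2^2$, $A_4$, $S_4$, or the simple group $\mathrm{PSL}_2(\mathbb F_d)$ with $d\geq5$. It has even order and two generators. Preimages $C_1,C_2$ of these generators span a subgroup of even order, which contains $-1$ and hence equals $\Gamma$.

If $G'\cap W$ is trivial, then $G'\cong\Gamma$, so some lift $c$ of $-1$ commutes with $g_1$ and $g_2$ in $G$. Two lifts of $C_r$ that commute with $c$ differ by a $D_v$ with $v=-v$, and so they coincide. Each of the $d^2$ choices of $c$ therefore accounts for at most one pair $(g_1,g_2)$. There are $d^4$ pairs in total, so some pair generates $G$. $\blacksquare$

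\section{Analysis of Higher-Order Terms}
\label{app:high}
Two spins suffice for both arguments. We write $X_\alpha(t)=\int_0^t\tilde z_\alpha\,dt'$. For a universal sequence, $X_\alpha(T)=0$.

\subsection{First Order}
Consider the Hamiltonian
\begin{align}
H_s=h\,z_\alpha\otimes\Id+\kappa V+\kappa^*V^\dagger,\quad V=(\Id\otimes z_\beta)\Sw,
\end{align}
which has the form~(\ref{eq:H}). If $\bar H^{(1)}=0$ for all real $h$ and complex $\kappa$, then the coefficient of $h\kappa$ in Eq.~(\ref{eq:H1}) vanishes. Because $X_\alpha(T)=0$, the two time orderings contribute equally, and this coefficient is
\begin{align}
i\av{[X_\alpha\otimes\Id,\tilde V]}=i\av{X_\alpha\otimes\tilde z_\beta-\Id\otimes\tilde z_\beta X_\alpha}\,\Sw.
\end{align}
Multiplying by $\Sw$ and taking the trace against $\lambda_\mu\otimes\lambda_\nu$ gives $\av{X_{\alpha\mu}F_{\beta\nu}}=0$. The same calculation with $V=\Sw$ gives $\av{X_\alpha\otimes\Id-\Id\otimes X_\alpha}=0$, and hence $\av{X_{\alpha\mu}}=0$. This proves Eq.~(\ref{eq:first}).

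For instantaneous pulses, identify a step function $f$ with its values $(f_1,\dots,f_n)$. The mean of $\int_0^tf\,dt'$ over interval $k$ is
\begin{align}
(\mathcal Kf)_k=\sum_{l<k}\tau_lf_l+\tfrac12\tau_kf_k.
\end{align}
The matrix $\mathcal K$ is triangular with positive diagonal, so the $m$ vectors $\mathcal KF_{\alpha\mu}$ are linearly independent. By Eq.~(\ref{eq:first}), they are orthogonal under the time average to the $m+1$ independent vectors $1$ and $F_{\beta\nu}$. Hence $n\geq2m+1$.

\subsection{Second Order}
Take $H_s=h\,z_\alpha\otimes\Id+J\Sw$, and suppose that $\bar H^{(0)}=J\Sw$ and $\bar H^{(1)}=\bar H^{(2)}=0$ for all $h,J$. The toggling-frame propagator then equals $e^{-iJT\Sw}$ up to terms of total degree at least four in $(h,J)$.

Let $R(t)$ be the single-spin propagator generated by $h\tilde z_\alpha(t)$. Comparing terms of order $J^0$ gives $R(T)=\Id+O(h^4)$. Comparing terms of order $J^1$, and using $(R^\dagger\otimes\Id)\Sw(R\otimes\Id)=(R^\dagger\otimes R)\Sw$, gives
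\begin{align}
\av{R^\dagger\otimes R}=\Id+O(h^3).
\end{align}
The trace of this equation is $\av{|\Tr R|^2}=d^2+O(h^3)$. However, $R=\exp[-ihX_\alpha+O(h^2)]$ with a traceless exponent, so
\begin{align}
|\Tr R|^2=d^2-d\,h^2\Tr X_\alpha^2+O(h^3).
\end{align}
It follows that $\av{\Tr X_\alpha^2}=0$, so $X_\alpha$ vanishes identically. This is impossible, since its derivative $\tilde z_\alpha$ has unit norm.

\section{The Six-Pulse Sequence}
\label{app:six}
A resonant rectangular pulse moves $\vec F=(x,y,z)$ at constant speed along a great circle, in a direction set by the pulse phase. We compensate for these arcs by moving the vertices, as was done for closed geodesic design cycles in Ref.~\cite{egk}.

Place vertices 2 and 3 of the path~(\ref{eq:path}) at height $z=\zeta$, with azimuths $0$ and $\pi$. Place vertices 1 and 4 at height $z=\xi$, with azimuths $\psi$ and $\psi+\pi$. Join consecutive vertices by shortest arcs, all traversed at the same speed. Assign a fraction $w/2$ of the free evolution time to each of vertices 2 and 3, and $(1-w)/2$ to each of vertices 1 and 4.

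The time distribution of $\vec F$ is invariant under a $\pi$ rotation about $\hat z$. Equation~(\ref{eq:rules}) therefore reduces to $\av z=0$, $\av{z^2}=1/3$ and $\av{(x+iy)^2}=0$. Each average is $1-\eta$ times an average over the vertices plus $\eta$ times an average over the arcs. At $\eta=0$ the conditions read
\begin{align}
w\zeta+(1-w)\xi&=0,\nonumber\\
w\zeta^2+(1-w)\xi^2&=1/3,\nonumber\\
w(1-\zeta^2)+(1-w)(1-\xi^2)e^{2i\psi}&=0.
\end{align}
They are solved by the regular tetrahedron, $w=1/2$, $\psi=\pi/2$ and $\zeta=-\xi=c$, where $c=1/\sqrt3$.

At this solution, the imaginary part of the last equation has derivative $-2/3$ with respect to $\psi$, and zero derivative with respect to $w,\zeta,\xi$. The Jacobian of the other three real equations with respect to $(w,\zeta,\xi)$ has determinant
\begin{align}
\det\begin{pmatrix}2c&1/2&1/2\\0&c&-c\\4/3&-c&-c\end{pmatrix}=-\frac{8c}{3}\neq0.
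\end{align}
The arc averages are smooth in the parameters, because consecutive vertices are neither equal nor antipodal. The implicit function theorem thus gives an exact solution for all sufficiently small $\eta$.

Finally, rotate the configuration so that vertex 1 is the initial frame $\hat z$, and divide the time at vertices 1, 2 and 3 equally between their two visits. The sequence is then reflection symmetric, so $\bar H^{(1)}=0$. Every arc is retraced, so $U(T)=\Id$ and static angle errors cancel in $\bar H^{(0)}$.

To prove optimality, suppose that universal sequences with $\bar H^{(1)}=0$ and at most five pulses existed for arbitrarily small $\eta$. Each has at most six intervals. Rescale them to $T=1$, and pass to a subsequence with $\eta\to0$ along which the frames and durations converge. The bounded functions $\vec F(t)$ then converge in $L^1$ to a step function with at most six steps. Equations~(\ref{eq:rules}) and~(\ref{eq:first}) hold in the limit, contradicting the bound $n\geq7$ of Appx.~\ref{app:high}.

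\end{document}
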